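\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp criterion and shortest duration for anomalous dynamical evolution in slowly driven quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anomalous dynamical evolution, the complete inversion of a driven system relative to its adiabatic states, is known to require a nonadiabatic level crossing. We give a condition that is both necessary and sufficient. A prescribed path of a two-component field can be traversed anomalously if and only if the field direction travels a total angle $L>\pi$, and the traversal can then be exact, monotone and arbitrarily slow. For three-component fields the same inequality decides whether arbitrarily slow protocols exist. We construct an infinite family of exactly solvable slow models with a single level crossing, and obtain the shortest duration on every path to leading order in the allowed speed. The criterion is extended to generic $N$-level systems. There a level can always be emptied by arbitrarily slow driving if its Fubini-Study length exceeds $(N-1)\pi/2$, and this constant is optimal.
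\end{abstract}

\maketitle

\section{Introduction}

Transitions between the instantaneous levels of a time-dependent Hamiltonian are a source of error in adiabatic control and a resource in fast control. The usual picture of them comes from the Landau-Zener (LZ) model \cite{landau,zener}, where the transition probability is exponentially small for a slow sweep and approaches unity only for a sudden one. This picture suggests that a complete transition is a matter of speed.

Consider a spin $j$ governed by (with $\hbar=1$)
\begin{equation}
H(t)=\vec\Omega(t)\cdot\vec J=\Omega(t)\,\vec\alpha_h(t)\cdot\vec J,
\label{ham}
\end{equation}
where $\Omega>0$ and $|\vec\alpha_h|=1$. If a unit vector $\vec\alpha$ obeys
\begin{equation}
\dot{\vec\alpha}=\vec\Omega\times\vec\alpha,
\label{bloch}
\end{equation}
then $I=\vec\alpha\cdot\vec J$ is a Lewis-Riesenfeld invariant \cite{lr}, and its eigenstates solve the Schr\"odinger equation up to phases. Their mean energies, the nonadiabatic levels, are $E_m=m\Omega\cos\theta$, with $\theta$ the angle between $\vec\alpha$ and $\vec\alpha_h$. Cao, Yao and Cen \cite{cyc} called the evolution anomalous when $\theta$ goes from $0$ to $\pi$. They showed that a nonadiabatic level crossing (NLC) is necessary for it, and they designed three examples with finite scanning rate. In each example one constant sets both the field strength and the time scale, so the driving cannot be made slow compared with the gap.

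Several related facts are known. The curvature of the field path can produce perfect tunneling at a particular finite speed \cite{berry90,takayoshi,sasaki}. If $\vec\alpha_h$ traces a curve of length $L\le\pi$, the two-level transition probability is at most $\sin^2(L/2)$. Zhou \cite{zhou} recently showed that on regular paths equality requires the gap to equal the geodesic curvature times the speed. At low speed, resonant oscillations of the Hamiltonian can invalidate the adiabatic approximation \cite{ms,amin,comparat,suzuki}. So can a modulation of the gap along a fixed path of eigenstates \cite{wp,xu}. Pauses and changes of speed on a fixed path have also been used to improve the transfer to the adiabatic target state \cite{sp,zhang,werner}.

These results leave open which paths support an exactly anomalous evolution, how slow it can be, and how long it must take. In this paper we answer the three questions when the path is prescribed and only the timing is free. We first solve a family of anomalous models whose speed tends to zero. We then show that $L>\pi$ is necessary and sufficient for arbitrarily slow anomalous evolution, and that the bound $\sin^2(L/2)$ is the supremum on every shorter path under every speed limit. Finally we determine the shortest duration and extend the criterion to $N$ levels.

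\section{An exactly solvable model with slow anomalous evolution}

Let the field turn monotonically in the $x$-$z$ plane,
\begin{equation}
H=\Omega(s)(\sin s\,J_x+\cos s\,J_z),\qquad 0\le s\le L,
\label{model}
\end{equation}
where $\pi<L\le2\pi$ and $\Omega(s)$ is any prescribed smooth positive function. We look for the time dependence $s(t)$. With $\vec e_1=(\cos s,0,-\sin s)$ and $\vec e_2=(0,1,0)$, write
\begin{equation}
\vec\alpha=\cos\theta\,\vec\alpha_h-\sin\theta\,(\cos\varphi\,\vec e_1+\sin\varphi\,\vec e_2).
\label{angles}
\end{equation}
For $0<\theta<\pi$, Eq.~(\ref{bloch}) is equivalent to
\begin{equation}
\dot\theta=\dot s\cos\varphi,\qquad
\dot\varphi=\Omega-\dot s\cot\theta\sin\varphi .
\label{planar}
\end{equation}

As in other reverse-engineering methods \cite{barnes,cyc}, we choose the trajectory first. Here the second equation is then solved for the time. Let $q$ be a positive integer and put
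\[
\rho=\pi/L,\qquad k=4q\rho,\qquad y=ks ,
\]
so that $1/2\le\rho<1$. We take
\begin{align}
e^{i\varphi}&=\frac{e^{iy}+\rho}{1+\rho e^{iy}},\label{phisol}\\
k\theta&=\rho y+\frac{1-\rho^2}{\rho}\arctan\frac{\rho\sin y}{1+\rho\cos y}.
\label{thetasol}
\end{align}
Let a prime denote the derivative in $s$, and let $\Delta=1+\rho^2+2\rho\cos y$. Direct calculation gives
\begin{gather*}
\theta'=\frac{2\rho+(1+\rho^2)\cos y}{\Delta}=\cos\varphi,\\
\varphi'=\frac{(1-\rho^2)k}{\Delta},\qquad
\sin\varphi=\frac{(1-\rho^2)\sin y}{\Delta}.
\end{gather*}
Hence Eq.~(\ref{planar}) holds when the time is defined by
\begin{equation}
\frac{dt}{ds}=\frac{(1-\rho^2)(k+\sin y\cot\theta)}{\Omega(s)\,\Delta}.
\label{clock}
\end{equation}

It remains to check that $0<\theta<\pi$ for $0<s<L$, and that Eq.~(\ref{clock}) is finite and positive. The last term of Eq.~(\ref{thetasol}) is nonnegative for $0\le y\le\pi$, and its modulus never exceeds $\sqrt{1-\rho^2}\le\sqrt3/2$. For $y\ge\pi$ we therefore have
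\begin{equation}
k\theta\ge\tfrac12(y-\sqrt3)\ge\tfrac65|\sin y|,
\label{pos}
\end{equation}
where we used $|\sin y|\le\min(1,y-\pi)$ and $\pi-\sqrt3>7/5$. Thus $\theta>0$ for all $s>0$. Moreover, $\theta(s)$ is odd and satisfies $\theta(s+L/2)=\theta(s)+\pi/2$. It follows that $\theta(L-s)=\pi-\theta(s)$, that $0<\theta<\pi$ inside the path, and that $\theta-\pi/2$ has the sign of $s-L/2$.

On the first half of the path $0\le\cot\theta\le1/\theta$. So $\sin y\cot\theta$ is nonnegative for $y\le\pi$, and by Eq.~(\ref{pos}) it is at least $-5k/6$ afterwards. This product is symmetric under $s\to L-s$, and it is smooth at the ends because $\theta'=1$ there. Equation (\ref{clock}) therefore defines a smooth, strictly increasing $s(t)$ of finite duration, with
\begin{equation}
\frac{|\dot{\vec\alpha}_h|}{\Omega}\le\frac{6(1+\rho)}{k(1-\rho)}
=\frac{3L(L+\pi)}{2\pi q(L-\pi)} .
\label{eta}
\end{equation}

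Since $\theta(0)=0$ and $\theta(L)=\pi$, the evolution is exactly anomalous for every $q$ and every $j$. The nonadiabatic levels cross exactly once, at $s=L/2$. Yet the adiabaticity parameter (\ref{eta}) tends to zero as $q\to\infty$. For example, one full turn of a field of constant strength inverts the spin although its angular velocity never exceeds $9\Omega/q$.

\section{General description of the slow protocol}

\subsection{Condition associated with the length of the path}

By a path we mean a smooth, nowhere vanishing function $\vec\Omega(s)$ with $0\le s\le S$. It may retrace itself. It is planar if it lies in a plane through the origin, as two-component fields do. Its length is
\begin{equation}
L=\int_0^S|\vec\alpha_h'(s)|\,ds .
\end{equation}
A schedule is a nondecreasing Lipschitz function $s(t)$ that runs from $0$ to $S$ over a finite or infinite time interval. We call an outcome \emph{slowly reachable} if, for every $\nu>0$, some schedule with $\dot s\le\nu$ produces it exactly. This bound makes both the scanning rate and the adiabaticity parameter $O(\nu)$. The evolution starts from $\theta=0$, and $\gamma$ denotes the final value of $\theta$.

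\medskip
\noindent\textbf{Length criterion.} \emph{Let $L>0$ and $0\le\gamma\le\pi$. The angle $\gamma$ is slowly reachable if and only if $\gamma<L$. On a planar path no schedule, of any speed, reaches an angle $\gamma\ge L$. In particular, a planar path supports anomalous evolution if and only if $L>\pi$.}
\medskip

We prove necessity here and sufficiency in Sec.~\ref{scheme}. Transport a right-handed orthonormal frame $(\vec e_1,\vec e_2,\vec\alpha_h)$ along the path according to
\[
\vec\alpha_h'=a_1\vec e_1+a_2\vec e_2,\qquad \vec e_i{}'=-a_i\vec\alpha_h ,
\]
and set $a=a_1+ia_2$, so that $L=\int|a|\,ds$. On a planar path we take $\vec e_2$ normal to the plane, and then $a$ is real. By Eq.~(\ref{bloch}), the components $f=\vec\alpha\cdot\vec\alpha_h$ and $z=\vec\alpha\cdot(\vec e_1+i\vec e_2)$ obey
\[
\dot f=\dot s\,\mathrm{Re}(a^*z),\qquad \dot z=i\Omega z-\dot s\,af .
\]
In the angles of Eq.~(\ref{angles}), for $0<\theta<\pi$, these equations read
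\begin{align}
\dot\theta&=\dot s\,\mathrm{Re}(a^*e^{i\varphi}),\label{dtheta}\\
\dot\varphi&=\Omega-\dot s\cot\theta\,\mathrm{Im}(a^*e^{i\varphi}).\label{dphi}
\end{align}
Over any time interval, $\theta$ thus grows by at most the length traveled. This is the known bound $\gamma\le L$.

Suppose that $\gamma=L$. Then $\theta(t)=\int_0^{s(t)}|a|\,ds$ at all times. Choose a closed interval of $s$ on which $a\ne0$ and $0<\theta<\pi$. While $s(t)$ crosses it, $\dot s>0$ on a set of times of positive measure. By Eq.~(\ref{dtheta}), $\varphi-\arg a$ is a multiple of $2\pi$ almost everywhere on that set. The derivative of a Lipschitz function vanishes almost everywhere on each of its level sets, so Eq.~(\ref{dphi}) gives
\begin{equation}
\Omega=\dot s\,(\arg a)'
\label{res}
\end{equation}
almost everywhere on the same set. This is the resonance condition of Ref.~\cite{zhou}, now with pauses allowed. It cannot hold for real $a$. In general it forces $\dot s$ to exceed a positive constant that depends only on the path. This proves necessity.

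The first model of Ref.~\cite{cyc} illustrates the criterion. With $s=\pi/2+\arctan(\epsilon t)$, its path is $\vec\Omega=\epsilon(\sin s,0,\cos2s)$ for $0\le s\le\pi$. The direction turns by $3\pi/4$ and returns, so $L=3\pi/2$. The same path, at the same field strength, therefore supports arbitrarily slow anomalous evolution. By contrast, a planar path with $\pi/2<L\le\pi$ supports an NLC, but no schedule on it is anomalous.

\subsection{The reverse-engineering scheme for the schedule}
\label{scheme}

We construct the schedules directly for $N$ levels. Let $H(s)$ be a smooth path of Hermitian matrices with eigenvalues $\lambda_1(s)<\dots<\lambda_N(s)$. Choose orthonormal eigenvectors with $\langle n|n'\rangle=0$. The matrix $A_{mn}=\langle m|n'\rangle$ is then anti-Hermitian with zero diagonal.

Put $\Phi_n(t)=\int_0^t\lambda_n\,dt$. In the basis $e^{-i\Phi_n}|n\rangle$, the propagator starts from the identity and obeys
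\begin{equation}
\dot V=-\dot s\,A^\Phi V,\qquad A^\Phi_{mn}=A_{mn}e^{i(\Phi_m-\Phi_n)} ;
\label{V}
\end{equation}
compare Ref.~\cite{wp}. A schedule \emph{realizes} a unitary matrix $W$ if its final propagator is $D_1WD_2$ with $D_1,D_2$ diagonal and unitary. Its transition probabilities are then $|W_{mn}|^2$.

We call the path \emph{generic} if it has the following two properties.
\begin{itemize}
\item[(i)] For each nonzero integer vector $p$ with $\sum_np_n=0$, the zeros of $p\cdot\lambda(s)$ form a set of measure zero.
\item[(ii)] For almost every $s$, the off-diagonal entries of $A(s)$ are either all nonzero or all zero.
\end{itemize}
Every two-level path is generic. An analytic path is generic as soon as, at one point, its level spacings are rationally independent and all its couplings are nonzero.

The scheme lets the speed depend on the dynamical phases, $\dot s=\nu u(s,\Phi)$. These phases are computed from the spectrum, so no measurement is involved. A \emph{speed profile} is a measurable function $u(s,\Phi)$ that is $2\pi$ periodic in each phase, is unchanged by a common shift of the phases, and satisfies $c\le u\le1-c$ for some $c>0$. Let $\langle\cdot\rangle$ denote the average over all phases at fixed $s$. The averaged evolution is defined by
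\begin{equation}
U'=-BU,\qquad U(0)=1,\qquad B=\frac{\langle uA^\Phi\rangle}{\langle u\rangle}.
\label{avg}
\end{equation}

\medskip
\noindent\textbf{Realization lemma.} \emph{Let $u$ be a speed profile on a generic path, and let $\delta>0$. For every sufficiently small $\nu$, there is a smooth schedule with $0<\dot s\le\nu$ that realizes $W=U(S)$ exactly and whose duration $T$ satisfies}
\begin{equation}
\Big|\nu T-\int_0^S\frac{ds}{\langle u\rangle}\Big|<\delta .
\label{dur}
\end{equation}

Averaging over nonresonant phases is a known tool for approximate quantum control \cite{cmsb,chambrion}, and the use of a fixed point to hit a target exactly is standard in control theory \cite{as}. We adapt both to a path that is traversed only once. The case $A\equiv0$ is trivial and is excluded below. Matrix norms are Frobenius norms.

\emph{Step 1: corrections to the profile.} Let $s_0=\inf\{s:A(s)\ne0\}$, so that $U(s_0)=1$. By (ii) and continuity, there are closed intervals arbitrarily near $s_0$ on which no off-diagonal entry of $A$ vanishes. Let $w(s)\ge0$ be smooth, with integral one and with support in such an interval. Let $X$ be the real vector space of anti-Hermitian matrices with zero diagonal. We take the interval so near $s_0$ that
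\begin{equation}
\Big\|\int w\,U^\dagger\xi U\,ds-\xi\Big\|\le\tfrac14\|\xi\|
\quad\text{for all }\xi\in X .
\label{near}
\end{equation}
Define the real function
\[
u_\xi=u+\langle u\rangle\,w\sum_{m\ne n}\frac{\xi_{mn}}{A_{mn}}\,e^{-i(\Phi_m-\Phi_n)} .
\]
It has $\langle u_\xi\rangle=\langle u\rangle$, and it changes $B$ into $B+w\xi$. Its averaged propagator therefore satisfies
\[
W^\dagger U_\xi(S)=1-\int w\,U^\dagger\xi U\,ds+O(\|\xi\|^2).
\]

For a unitary matrix $M$ near $W$, let $Y(M)\in X$ be the off-diagonal part of $\log(W^\dagger M)$. If $Y(M)=0$, then $M=WD$ with $D$ diagonal. By Eq.~(\ref{near}), we can fix $r>0$ so small that on the ball $\|\xi\|\le r$ we have $c/2\le u_\xi\le1-c/2$ and
\begin{equation}
\|\xi+Y(U_\xi(S))\|\le r/2 .
\label{half}
\end{equation}

\emph{Step 2: smoothing.} Extend $u_\xi$ by the value $1/2$ outside $[0,S]$. Convolve it with a smooth probability kernel in $s$ and with a Fej\'er kernel in each phase. The result $\tilde u_\xi$ obeys the same bounds and is affine in $\xi$. It is a finite sum of terms $F(s)e^{ip\cdot\Phi}$ with $F$ smooth and $\sum_np_n=0$.

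As the kernels become narrow, each Fourier coefficient converges in $L^1(ds)$, uniformly on the ball. The same is true of the corresponding generator $\tilde B_\xi$ and of $1/\langle\tilde u_\xi\rangle$. Two unitary propagators differ by at most the $L^1$ distance between their generators. We can thus fix the kernels so that $\tilde U_\xi(S)$ and $\int ds/\langle\tilde u_\xi\rangle$ are as close as we wish to $U_\xi(S)$ and $\int ds/\langle u\rangle$, uniformly in $\xi$.

\emph{Step 3: averaging.} Define a schedule by
\begin{equation}
\dot s=\nu\tilde u_\xi(s,\Phi),\qquad \dot\Phi_n=\lambda_n(s),
\label{sched}
\end{equation}
starting from $s=0$, $\Phi=0$ and stopping at $s=S$. It is smooth and has $c\nu/2\le\dot s\le\nu$. Its final propagator $V_\xi$ depends continuously on $\xi$, as one sees by using $s$ as the independent variable.

We claim that, for smooth $F$ and for $p$ as in (i),
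\begin{equation}
\sup_t\Big|\nu\int_0^tF(s)\,e^{ip\cdot\Phi}\,dt\Big|\to0\qquad(\nu\to0).
\label{osc}
\end{equation}
The zero set of $p\cdot\lambda$ is compact and has measure zero. For any $\eta>0$ there is thus a smooth cutoff $0\le\zeta(s)\le1$ that vanishes near this set and has $\int(1-\zeta)\,ds<\eta$. Since $\nu\,dt\le(2/c)\,ds$, the part $(1-\zeta)F$ contributes at most $2\eta\max|F|/c$. In the remaining part, put $G=\zeta F/(p\cdot\lambda)$ and integrate by parts. That part is at most
\[
\nu\Big(2\max|G|+\int_0^S|G'|\,ds\Big).
\]
Letting first $\nu$ and then $\eta$ tend to zero proves Eq.~(\ref{osc}). The convergence is uniform in $\xi$, and uniform over functions $F$ that are bounded in $C^1$.

Both $\tilde u_\xi(A^\Phi-\tilde B_\xi)$ and $1-\tilde u_\xi/\langle\tilde u_\xi\rangle$ have zero phase average. They are therefore finite sums of terms covered by Eq.~(\ref{osc}). The second of them gives
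\[
\nu T-\int_0^S\frac{ds}{\langle\tilde u_\xi\rangle}\to0 .
\]
The first shows that $Q(t)=\nu\int_0^t\tilde u_\xi(A^\Phi-\tilde B_\xi)\,dt$ tends to zero uniformly. Equations (\ref{V}) and (\ref{avg}) give
\[
\frac{d}{dt}\big[\tilde U_\xi^\dagger(s(t))V(t)\big]=-\tilde U_\xi^\dagger\,\dot Q\,V .
\]
Another integration by parts yields
\[
\|V_\xi-\tilde U_\xi(S)\|\le\sup_t\|Q\|\Big[1+\int_0^S(\|A\|+\|\tilde B_\xi\|)\,ds\Big],
\]
which tends to zero uniformly in $\xi$.

\emph{Step 4: the exact target.} Fix sufficiently narrow kernels in Step 2. For all small $\nu$, Eq.~(\ref{dur}) then holds throughout the ball, and Eq.~(\ref{half}) implies $\|\xi+Y(V_\xi)\|\le r$. The continuous map $\xi\mapsto\xi+Y(V_\xi)$ thus sends the ball into itself. By Brouwer's theorem it has a fixed point. There $Y(V_\xi)=0$, so $V_\xi=WD$, and the lemma is proved.

\medskip
A simple choice of profile now completes the length criterion. The Poisson kernel
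\[
K_\rho(\chi)=\frac{1-\rho^2}{1-2\rho\cos\chi+\rho^2},\qquad0\le\rho<1,
\]
lies between two positive constants. Its mean is one and its first Fourier coefficient is $\rho$. Define the pair lengths
\begin{equation}
\ell_{mn}=\int_0^S|A_{mn}|\,ds .
\end{equation}
Choose disjoint pairs $(m,n)$ and angles $0\le\beta_{mn}<\ell_{mn}$. With $\rho_{mn}=\beta_{mn}/\ell_{mn}$, a small constant $C>0$ and the convention $\arg0=0$, take
\begin{equation}
u=C\prod_{(m,n)}K_{\rho_{mn}}(\Phi_m-\Phi_n+\arg A_{mn}).
\label{pairs}
\end{equation}
For a chosen pair, $B_{mn}=-B_{nm}=\rho_{mn}|A_{mn}|$. All other entries vanish, because $u$ is unchanged by a common shift of the two phases of one pair or by a shift of an unpaired phase. The generators at different $s$ commute. Hence
\begin{equation}
W=\prod_{(m,n)}\exp\big[\beta_{mn}(|n\rangle\langle m|-|m\rangle\langle n|)\big]
\label{rot}
\end{equation}
is slowly reachable on every generic path.

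For $j=1/2$ we have $|A_{12}|=|a|/2$, so $\ell_{12}=L/2$, and the transition probability is $\sin^2(\gamma/2)$. The choice $\beta_{12}=\gamma/2$ reaches any $\gamma<L$ in $[0,\pi]$. Equation (\ref{bloch}) does not depend on $j$, so the same schedule works for every spin. This proves sufficiency in the length criterion.

\subsection{Shortest duration of the protocol}

We return to the spin system (\ref{ham}). Fix $0<\gamma\le\pi$ with $\gamma<L$. Let $T_{\min}(\nu)$ be the infimum of the durations of all schedules with $\dot s\le\nu$ that end exactly at $\gamma$. If $s$ is the arc length of $\vec\Omega(s)$, this constraint is precisely a bound $\nu$ on the scanning rate.

The function $\sin x-x\cos x$ increases from $0$ to $\pi$ on $[0,\pi]$. For $\mu>0$ we can therefore define a continuous function $x(s)\in(0,\pi]$ by
\begin{equation}
\sin x-x\cos x=\min\{\pi,\ \mu/|a(s)|\},
\label{xdef}
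\end{equation}
with $x=\pi$ where $a=0$. We fix $\mu$ by
\begin{equation}
\int_0^S|a|\,\frac{\sin x}{x}\,ds=\gamma .
\label{mudef}
\end{equation}
As $\mu$ goes from $0$ to $\pi\max|a|$, the left side decreases continuously and strictly from $L$ to $0$. So $\mu$ exists and is unique.

\medskip
\noindent\textbf{Duration law.} \emph{On every path with $L>\gamma$,}
\begin{equation}
\lim_{\nu\to0}\nu T_{\min}(\nu)=\tau,\qquad
\tau=\int_0^S\frac{\pi}{x(s)}\,ds .
\label{law}
\end{equation}

For the upper bound, we let the field advance during a fraction $x/\pi$ of each precession period and almost stop during the rest. Take $u=1-c$ when $\Phi_1-\Phi_2+\arg A_{12}$ lies in $[-x,x]$ modulo $2\pi$, and $u=c$ otherwise. Then $\langle u\rangle=c+(1-2c)x/\pi$. The entry $B_{12}$ is real and nonnegative, and the averaged evolution turns the spin through the angle
\[
2\int_0^SB_{12}\,ds=\int_0^S|a|\,\frac{(1-2c)\sin x}{\pi c+(1-2c)x}\,ds .
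\]
This expression is continuous in the parameter $\mu$ of Eq.~(\ref{xdef}). As $c\to0$, it tends to the left side of Eq.~(\ref{mudef}). By the intermediate value theorem it equals $\gamma$ at some value $\mu_c$, with $\mu_c\to\mu$. For these profiles $\int ds/\langle u\rangle\to\tau$. The realization lemma gives $\limsup\nu T_{\min}\le\tau$.

For the lower bound, set $b(s)=|a|\cos x$ where $\pi|a|\ge\mu$, and $b(s)=-\mu/\pi$ elsewhere. Define
\[
h(s,\varphi)=\max\{\mathrm{Re}(a^*e^{i\varphi})-b,\ 0\}.
\]
Both functions are continuous. In each of the two cases, Eq.~(\ref{xdef}) gives
\begin{equation}
\int_0^{2\pi}h\,\frac{d\varphi}{2\pi}=\frac\mu\pi,\qquad
|a|\frac{\sin x}{x}=b+\frac\mu x .
\label{ident}
\end{equation}
The first identity implies $b\ge-\mu/\pi$. Integrating the second gives
\begin{equation}
\gamma=\int_0^Sb\,ds+\frac\mu\pi\,\tau .
\label{dual}
\end{equation}

Now take any schedule of duration $T$ with $\dot s\le\nu$ that ends at $\gamma$, and fix $0<\delta<\gamma/2$. Let $t_2$ be the first time at which $\theta=\gamma-\delta$. Let $t_1$ be the last earlier time at which $\theta=\delta$. On $[t_1,t_2]$, Eqs.~(\ref{dtheta}) and (\ref{dphi}) imply
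\[
\dot\theta\le b\dot s+\nu h(s,\varphi),\qquad
\dot\varphi=\Omega(s)+O(\nu).
\]
Here and below, the error terms depend on the path, on $\gamma$ and on $\delta$, but not on the schedule.

Divide $[t_1,t_2]$ into consecutive intervals of length $2\pi/\Omega$, with $\Omega$ evaluated at the start of each, and one shorter remainder. On a full interval, $s$ changes by $O(\nu)$ and $\varphi$ differs by $O(\nu)$ from one uniform revolution. By Eq.~(\ref{ident}) and the uniform continuity of $h$, the time average of $h$ on that interval is $\mu/\pi+o(1)$. Therefore
\[
\gamma-2\delta\le\int_{t_1}^{t_2}\Big(b\dot s+\frac{\nu\mu}{\pi}\Big)dt+o(1)\,\nu T+O(\nu).
\]
The integrand is nonnegative at all times, since $b\ge-\mu/\pi$ and $0\le\dot s\le\nu$. We may thus extend the integral to the whole schedule. Comparison with Eq.~(\ref{dual}) gives
\[
\Big[\frac\mu\pi+o(1)\Big]\nu T\ge\frac\mu\pi\,\tau-2\delta-O(\nu).
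\]
Letting $\nu\to0$ and then $\delta\to0$ completes the proof of Eq.~(\ref{law}).

As an example, let $|a|=1$, so that $\nu$ bounds the angular velocity of the field. For anomalous evolution,
\begin{equation}
T_{\min}\sim\frac{\pi^2}{\nu\sin x},\qquad\frac{\sin x}{x}=\frac\pi L .
\label{uniform}
\end{equation}
The coefficient $\tau$ diverges as $\pi^{5/2}/\sqrt{6(L-\pi)}$ at the threshold. It takes its least value, $\pi^2$, at $L=\pi^2/2$. The best path is thus a sweep of about $283^\circ$, with the field moving for half of each period.

\subsection{Extension to multilevel systems}

For a target unitary matrix $W$, consider the auxiliary equation
\begin{equation}
U'=-gA^{\Psi(s)}U,\qquad U(0)=1,
\label{aux}
\end{equation}
where the phases $\Psi_n(s)$ are arbitrary measurable functions. Let $g_W$ be the infimum of the numbers $g\ge0$ for which some choice of phases gives $U(S)=D_1WD_2$. If there is no such $g$, put $g_W=\infty$. This number depends on the eigenvectors along the path and not on the eigenvalues. For the inversion of two levels it equals $\pi/L$.

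\medskip
\noindent\textbf{Multilevel criterion.} \emph{On a generic path, $W$ is slowly reachable if $g_W<1$. If $g_W>1$, no schedule realizes it.}
\medskip

For the second claim, take any schedule and express its dynamical phases as functions of $s$. This is unambiguous except at the countably many values of $s$ where it pauses. Equation (\ref{V}) then becomes Eq.~(\ref{aux}) with $g=1$.

For the first claim, choose $g<1$ and phases $\Psi$ that produce the target. Take
\begin{equation}
u=C\int_0^{2\pi}\frac{d\chi}{2\pi}\prod_{n=1}^NK_{\sqrt g}\big(\Phi_n-\Psi_n(s)+\chi\big).
\end{equation}
This is a speed profile for small $C>0$. For $m\ne n$ it satisfies
\[
\langle ue^{i(\Phi_m-\Phi_n)}\rangle=g\,e^{i(\Psi_m-\Psi_n)}\langle u\rangle .
\]
Thus $B=gA^\Psi$, and the realization lemma applies.

Explicit conditions follow from Eq.~(\ref{rot}). On a generic path, any set of disjoint pairs with $\ell_{mn}>\pi/2$ can be exchanged by an arbitrarily slow schedule, while every other level ends with its original population. In particular, the full reversal $n\to N+1-n$ is slowly reachable if $\ell_{n,N+1-n}>\pi/2$ for all $n\le N/2$.

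There is also a sharp condition that involves only one eigenvector. Its Fubini-Study length is
\begin{equation}
\ell_m=\int_0^S\Big(\sum_n|A_{mn}|^2\Big)^{1/2}ds .
\end{equation}
We say that a schedule empties level $m$ if its final propagator has $V_{mm}=0$.

\medskip
\noindent\textbf{Threshold for emptying a level.} \emph{On every generic path with}
\begin{equation}
\ell_m>(N-1)\pi/2,
\label{empty}
\end{equation}
\emph{arbitrarily slow schedules transfer level $m$ completely to one other level. The constant in Eq.~(\ref{empty}) cannot be lowered, even if all speeds are allowed and the level only has to be emptied.}
\medskip

Indeed, $\ell_m\le\sum_{n\ne m}\ell_{mn}$. Condition (\ref{empty}) therefore gives $\ell_{mn}>\pi/2$ for some $n$, and this pair can be exchanged.

To prove optimality, note first that Eq.~(\ref{V}) implies
\[
|V_{mm}'|\le\Big(\sum_n|A_{mn}|^2\Big)^{1/2}\sqrt{1-|V_{mm}|^2}.
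\]
This gives the usual length bound $|V_{mm}|\ge\cos\ell_m$ for $\ell_m\le\pi/2$. Now fix $0<\beta<\pi/2$. For each $n\ne m$, choose a smooth function $w_n\ge0$ with integral $\beta$, supported in its own interval, with these intervals disjoint. Put $A_{mn}=-A_{nm}=w_n$ and set all other entries to zero.

Start the system in level $m$. On the interval of $w_n$ only levels $m$ and $n$ are coupled, and level $n$ is empty when that interval begins. Applying the length bound on each interval gives
\begin{equation}
|V_{mm}|\ge(\cos\beta)^{N-1}
\end{equation}
for every schedule.

To make the example generic, replace each $w_n$ by $w_n+\delta$ with $\delta>0$. Fill the remaining off-diagonal entries antisymmetrically with $\pm\delta$. For every schedule, the propagator changes by at most $NS\delta$. If $\delta$ is small, level $m$ still cannot be emptied.

Finally, solve $R'=RA$ with $R(0)=1$. Put $H(s)=R\Lambda R^\dagger$, where $\Lambda$ is a constant diagonal matrix with increasing, rationally independent entries. This path is generic and has the prescribed couplings. Its length satisfies $\ell_m\ge(N-1)\beta$, and $\beta$ can be taken arbitrarily close to $\pi/2$. This proves optimality.

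\section{Discussion and conclusion}

The length criterion explains why the LZ model becomes anomalous only at infinite scanning rate, a feature noted in Ref.~\cite{cyc}. With constant coupling and a monotone detuning from $-\infty$ to $+\infty$, the path is planar and has $L=\pi$ exactly. The argument leading to Eq.~(\ref{res}) is local, so it applies although the field is unbounded at the ends. No monotone reshaping of the sweep at finite rate can therefore give a complete transition. On a bounded path, any excess of length over $\pi$ makes one possible at arbitrarily low rate.

These protocols are consistent with the adiabatic theorem, which concerns one fixed schedule stretched in time. In Eq.~(\ref{sched}) the speed is modulated at the transition frequencies, so $\ddot s$ is of order $\nu$, whereas stretching makes it of order $\nu^2$. The mechanism is the resonance identified in Refs.~\cite{amin,wp}. The ratio of a resonant Fourier coefficient to the mean, which appears in Eq.~(\ref{avg}), is also known from periodic control \cite{chambrion}.

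The setting differs from that of time-optimal driving with a control of either sign \cite{bm}, and from transitionless driving \cite{berry09}, which adds a field. Here the Hamiltonian never leaves its prescribed path and never moves backward along it. This restriction produces the threshold and the duration law (\ref{law}).

The results have three limits. The duration is determined to leading order in $\nu$. For $N\ge3$ the borderline case $g_W=1$ is not decided. Apart from spin systems, the multilevel constructions assume a generic path.

In summary, the necessary condition given by the NLC has been replaced by an exact one: arbitrarily slow anomalous evolution exists precisely when $L>\pi$. For two-component fields, faster driving does not enlarge this class of paths. We have given exactly solvable slow models with a single NLC and the asymptotically shortest duration on every path. For generic $N$-level systems we have obtained the corresponding criterion, together with the optimal length $(N-1)\pi/2$ beyond which a level can always be emptied.

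\end{document}
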